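\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{booktabs}
\usepackage[round,semicolon]{natbib}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of Identification in the\\ Luce Alignment Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Luce Alignment Model of \citet{suleymanov2026}, an AI agent chooses according to a mixture of two Luce rules, its principal's and its own. The main theorem about the model states that, with at least four alternatives, the AI's choices alone generically identify both utilities and the mixing weight up to a label swap. I give a short proof. It rests on one application of Bayes' rule, uses three menus, and recovers all parameters from a single quadratic equation. A brief further argument removes the word ``generically'': the parameters are identified whenever the choices violate the Independence of Irrelevant Alternatives.
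\end{abstract}

\section{Introduction}

When a person hands a decision to an AI agent, the resulting choices may reflect the person's tastes, the agent's own tastes, or both. Can an observer separate the two? \citet{suleymanov2026} poses this as a revealed preference question. In his \emph{Luce Alignment Model (LAM)}, the AI picks $x$ from a menu $S$ with probability
\begin{equation}\label{eq:LAM}
\rho^{AI}(x,S)=\alpha\,\frac{u(x)}{\sum_{y\in S}u(y)}+(1-\alpha)\,\frac{v(x)}{\sum_{y\in S}v(y)},
\end{equation}
where $u$ is the principal's utility, $v$ is the AI's, and $\alpha$ measures compliance. Laboratory data contain the choices of both agents. Field data contain only those of the AI.

His main theorem concerns field data. If there are at least four alternatives and $\rho^{AI}$ violates the Independence of Irrelevant Alternatives (IIA), then $(u,v,\alpha)$ is generically identified, up to scale and up to the swap $(u,v,\alpha)\mapsto(v,u,1-\alpha)$. His argument solves one cubic equation per alternative, discards spurious roots by comparing the values of $\alpha$ they imply, and then matches the surviving roots across alternatives. The last two stages appeal to genericity, and the exceptional parameters are not described.

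The proof given here works with a single unknown function: the posterior probability $\pi(x)$ that the AI complied, given that it chose $x$ from the full set of alternatives. When the menu shrinks, the proportional change in the probability of $x$ is an affine function of $\pi(x)$. Two overlapping menus therefore reveal $\pi$ up to two constants. The same two menus reveal two values of the monic quadratic whose roots are those constants. The two ways of ordering the roots are the two labelings of the agents, so there is nothing to discard and nothing to match. The only genericity condition is that the ratios $u(x)/v(x)$ be distinct (Theorem~\ref{thm:field}), and a further argument dispenses even with that (Theorem~\ref{thm:global}).

Equation~\eqref{eq:LAM} is a mixture of two multinomial logits, and its identification has been studied under that name. \citet{chierichetti2018} prove identification when $\alpha$ is known to be $1/2$, and show that it can fail for other weights when there are three alternatives. \citet{tang2020} proves generic identification for an arbitrary known weight, using quartic equations and their resultants. He conjectures that with four alternatives there are no exceptions, which Theorem~\ref{thm:global} confirms for strictly positive utilities. \citet{zhang2022} prove generic identification with an unknown weight by algebraic geometry, with Gr\"obner basis conditions checked by computer. Their results also cover data consisting only of pairs or only of triples, which mine do not.

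Several ingredients have precedents. The use of IIA violations as the source of identification follows \citet{suleymanov2026}. The full menu and the menus that omit one alternative are the data used by \citet{tang2020}, and \citet{yu2026} compare smaller menus with the full menu to identify nested logit models. Posterior type probabilities are a standard device for mixtures. The two constants left open by my first step parallel the two-dimensional ambiguity that \citet{henry2014} find in two-component mixtures with varying weights. The contribution here is to show that the Luce form resolves this ambiguity through one quadratic. No result from these papers is used in the proofs.

Section~\ref{sec:model} sets out the model and the one identity on which the argument depends. Section~\ref{sec:lab} gives short proofs of the laboratory results, which are not needed later. Section~\ref{sec:field} proves the main theorem and its strengthening, and Section~\ref{sec:conclusion} closes the paper.

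\section{The Model}\label{sec:model}

Fix a finite set $X$ with $|X|\geq 3$. A \emph{menu} is a non-empty subset of $X$, and a \emph{stochastic choice function} $\rho$ assigns to each menu $S$ a probability distribution $\rho(\cdot,S)$ on $S$. For $u:X\to\mathbb{R}_{++}$, write $u(S)=\sum_{x\in S}u(x)$ and let $\rho^u(x,S)=u(x)/u(S)$ be the associated \emph{Luce rule} \citep{luce1959}. A function $\rho$ with positive choice probabilities satisfies \emph{IIA} if the odds $\rho(x,S)/\rho(y,S)$ are the same in all menus containing $x$ and $y$. This holds exactly when $\rho$ is a Luce rule, as one sees by taking $u=\rho(\cdot,X)$.

\begin{definition}[\citealp{suleymanov2026}]
A \textbf{LAM representation} of $\rho^{AI}$ is a triple $(u,v,\alpha)$, with $u,v:X\to\mathbb{R}_{++}$ and $\alpha\in[0,1]$, such that $\rho^{AI}=\alpha\rho^u+(1-\alpha)\rho^v$. It represents the pair $(\rho^{AI},\rho^H)$ if also $\rho^H=\rho^u$. Data that have a representation are \textbf{consistent with LAM}.
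\end{definition}

I fix the scale of the utilities by setting $u(X)=v(X)=1$, so that proportional utilities are equal. Call a representation \emph{proper} if $0<\alpha<1$ and $u\neq v$. If a representation is not proper, then $\rho^{AI}$ is a Luce rule and satisfies IIA.

The argument compares each menu with $X$. For $x\in S$ and any $f:X\to\mathbb{R}$, define
\[
p(x)=\rho^{AI}(x,X),\qquad
L_S(x)=\frac{\rho^{AI}(x,S)}{p(x)/p(S)},\qquad
\bar f(S)=\sum_{x\in S}\frac{p(x)}{p(S)}f(x).
\]
Both $p$ and $L_S$ are observed, and IIA says that each $L_S$ is constant on $S$.

For a proper representation, $p=\alpha u+(1-\alpha)v$, and the \emph{posterior} probability of compliance is
\[
\pi(x)=\frac{\alpha u(x)}{p(x)}\in(0,1).
\]
Together with $p$, the posterior determines the representation:
\begin{equation}\label{eq:bayes}
\alpha=\bar\pi(X),\qquad u=\frac{p\,\pi}{\alpha},\qquad v=\frac{p\,(1-\pi)}{1-\alpha}.
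\end{equation}
Replacing $\pi$ by $1-\pi$ gives $(v,u,1-\alpha)$, the \emph{label swap}. Since $u\neq v$, the posterior is not constant, so it takes values on both sides of its mean $\alpha$.

\begin{proposition}[Menu Effects]\label{prop:key}
In a proper representation, for every menu $S$ and all $x,x'\in S$,
\begin{equation}\label{eq:key}
L_S(x')-L_S(x)=c_S\,[\pi(x')-\pi(x)],
\quad\text{where}\quad
c_S=\frac{\alpha-\bar\pi(S)}{\bar\pi(S)\,[1-\bar\pi(S)]}.
\end{equation}
Moreover, $c_{X\setminus y}$ has the same sign (positive, negative, or zero) as $\pi(y)-\alpha$.
\end{proposition}

\begin{proof}
Substituting \eqref{eq:bayes} into \eqref{eq:LAM} gives
\[
L_S(x)=\alpha\,\frac{\pi(x)}{\bar\pi(S)}+(1-\alpha)\,\frac{1-\pi(x)}{1-\bar\pi(S)},
\]
which is affine in $\pi(x)$ with slope $c_S$. The sign claim holds because $\alpha$ is an average of $\pi(y)$ and $\bar\pi(X\setminus y)$ with positive weights.
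\end{proof}

\begin{proposition}[IIA]\label{prop:IIA}
If $\rho^{AI}$ has a proper representation, then it violates IIA.
\end{proposition}

\begin{proof}
Take $y,z$ with $\pi(y)>\alpha>\pi(z)$ and a third alternative $x$. Both $c_{X\setminus y}$ and $c_{X\setminus z}$ are non-zero. Under IIA, equation~\eqref{eq:key} for these two menus would give $\pi(z)=\pi(x)=\pi(y)$, a contradiction.
\end{proof}

\section{Laboratory Data}\label{sec:lab}

Here the analyst observes both $\rho^{AI}$ and $\rho^H$. The two results below are Theorems 1 and 2 of \citet{suleymanov2026}.

\subsection{Identification}

\begin{theorem}[Laboratory Identification]\label{thm:lab}
Let $(\rho^{AI},\rho^H)$ be consistent with LAM. Then $u$ is identified up to scale. If $\rho^{AI}\neq\rho^H$, then $\alpha$ is identified and $v$ is identified up to scale. If $\rho^{AI}=\rho^H$, then neither $\alpha$ nor $v$ is identified.
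\end{theorem}

\begin{proof}
We have $u=\rho^H(\cdot,X)$. If $\rho^{AI}=\rho^H$, then every $(u,u,\alpha)$ and every $(u,v,1)$ is a representation. Otherwise, let $(u,v,\alpha)$ and $(u,v',\alpha')$ be representations with $\alpha\leq\alpha'$. Necessarily $\alpha'<1$ and $v'\neq u$. Equating the two mixtures gives
\[
\rho^v=\beta\rho^u+(1-\beta)\rho^{v'},\qquad \beta=\frac{\alpha'-\alpha}{1-\alpha}\in[0,1).
\]
Since $\rho^v$ satisfies IIA, Proposition~\ref{prop:IIA} forces $\beta=0$. Thus $\alpha=\alpha'$ and $v=v'$.
\end{proof}

\subsection{Axiomatic Characterization}

For a tuple $\tau=(x,y,S,T)$ with $x,y\in S\cap T$, consider the quadratic form $q_\tau(\rho)=\rho(x,S)\rho(y,T)-\rho(y,S)\rho(x,T)$. Suleymanov's own and composite instability measures can be written as
\[
\Delta_\tau=q_\tau(\rho^{AI}),\qquad \Phi_\tau=q_\tau(\rho^{AI}+\rho^H)-q_\tau(\rho^{AI})-q_\tau(\rho^H).
\]
His axioms require, for all tuples $\tau,\tau'$ and all $z\in U\subseteq X$:
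\begin{enumerate}
\item[A1.] $\rho^{AI}(z,U)>0$ and $\rho^H(z,U)>0$.
\item[A2.] $\rho^H$ satisfies IIA.
\item[A3.] $\Delta_\tau\Phi_{\tau'}=\Delta_{\tau'}\Phi_\tau$.
\item[A4.] $\Delta_\tau\Phi_\tau\geq0$ and $|\Delta_\tau|\leq|\Phi_\tau|$, both strictly if $\Delta_\tau\neq0$.
\item[A5.] $\rho^{AI}(z,U)|\Phi_\tau|\geq\rho^H(z,U)|\Delta_\tau|$, strictly if $\Delta_\tau\neq0$.
\end{enumerate}
The proof below condenses his computation into one identity.

\begin{theorem}[Laboratory Characterization]
Axioms A1--A5 hold if and only if $(\rho^{AI},\rho^H)$ is consistent with LAM.
\end{theorem}

\begin{proof}
Both conditions imply A1 and A2, so assume these. If every $\Delta_\tau$ is zero, then A3--A5 hold trivially, and LAM holds with $\alpha=0$. Otherwise, A3--A5 say precisely that some $\alpha\in(0,1)$ satisfies $\Delta_\tau=\alpha\Phi_\tau$ for all $\tau$ and $\rho^{AI}(z,U)>\alpha\rho^H(z,U)$ for all $z\in U$. By A2,
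\[
q_\tau(\rho^{AI}-\alpha\rho^H)=\Delta_\tau-\alpha\Phi_\tau .
\]
So A3--A5 say that $(\rho^{AI}-\alpha\rho^H)/(1-\alpha)$ is a Luce rule for some $\alpha\in(0,1)$. As $\rho^{AI}$ violates IIA, this is equivalent to LAM.
\end{proof}

\section{Field Data}\label{sec:field}

From now on only $\rho^{AI}$ is observed. It is assumed to be consistent with LAM, and $|X|\geq4$.

\subsection{Identification}\label{subsec:field}

Given alternatives $x,x'$ and a menu $M$ containing both, write
\[
d_M=L_M(x')-L_M(x).
\]
This observed number is positive when the odds of $x'$ against $x$ are higher in $M$ than in $X$, and negative when they are lower. Say that $\rho^{AI}$ has \emph{opposite violations} if there are distinct $x,x',y,z$ with $d_{X\setminus y}>0>d_{X\setminus z}$.

\begin{proposition}[Opposite Violations]\label{prop:opposite}
If, in a proper representation, $\pi(y)>\alpha>\pi(z)$ and $\pi$ is not constant on $X\setminus\{y,z\}$, then $\rho^{AI}$ has opposite violations.
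\end{proposition}

\begin{proof}
Choose $x,x'\notin\{y,z\}$ with $\pi(x')>\pi(x)$ and apply Proposition~\ref{prop:key}.
\end{proof}

Suppose the data have opposite violations, and put $S=X\setminus y$ and $T=X\setminus z$. Let $(u,v,\alpha)$ be \emph{any} representation. It is proper because IIA fails. Three steps recover it from the menus $X$, $S$, and $T$.

\medskip
\noindent\textbf{Step 1: Recover $\pi$ up to two constants.} Since $d_S\neq0$, equation~\eqref{eq:key} gives $\pi(x')\neq\pi(x)$. Define
\begin{equation}\label{eq:f}
f(w)=\frac{\pi(w)-\pi(x)}{\pi(x')-\pi(x)},\qquad w\in X.
\end{equation}
By \eqref{eq:key}, $f(w)=[L_M(w)-L_M(x)]/d_M$ whenever $w\in M\in\{S,T\}$. As $S\cup T=X$, the data determine $f$. Inverting \eqref{eq:f}, we can write
\begin{equation}\label{eq:ab}
\pi=\frac{f-b}{a-b}
\end{equation}
for two unknown constants $a\neq b$.

\medskip
\noindent\textbf{Step 2: Recover the two constants.} Let $Q(t)=(t-a)(t-b)$. For any menu $M$ containing $x$ and $x'$, substituting \eqref{eq:ab} and $\alpha=\bar\pi(X)$ into \eqref{eq:key} gives
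\begin{equation}\label{eq:Q}
d_M=\frac{\bar f(M)-\bar f(X)}{Q(\bar f(M))}.
\end{equation}
Because $d_S$ and $d_T$ are non-zero, this reveals the values of $Q$ at $\bar f(S)$ and $\bar f(T)$. These two points differ, since otherwise \eqref{eq:Q} would give $d_S=d_T$. A monic quadratic is determined by its values at two points. Hence the data determine $Q$, and with it the unordered pair of roots $\{a,b\}$.

\medskip
\noindent\textbf{Step 3: Recover $u$, $v$, and $\alpha$.} Exchanging $a$ and $b$ in \eqref{eq:ab} replaces $\pi$ by $1-\pi$. So \eqref{eq:bayes} returns $(u,v,\alpha)$ for one ordering of the roots and $(v,u,1-\alpha)$ for the other.

\medskip
We arrive at the main theorem of \citet[Theorem 3]{suleymanov2026}, now with an explicit genericity condition. As in that paper, \emph{generically} means outside a set of parameters of Lebesgue measure zero.

\begin{theorem}[Field Identification]\label{thm:field}
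Let $|X|\geq4$ and let $(u,v,\alpha)$ be a LAM representation of $\rho^{AI}$.
\begin{enumerate}
\item When $\rho^{AI}$ violates IIA, the representation is generically unique up to scale and the label swap. It suffices that the ratios $u(x)/v(x)$, $x\in X$, be distinct.
\item When $\rho^{AI}$ satisfies IIA, either $u$ and $v$ are proportional or $\alpha\in\{0,1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 2 is Proposition~\ref{prop:IIA}. In part 1 the representation is proper, and the ratios are distinct outside the finitely many null sets $\{u(x)v(x')=u(x')v(x)\}$, $x\neq x'$. The posterior is a strictly increasing function of $u/v$, so distinct ratios make it injective. Take $y,z$ with $\pi(y)>\alpha>\pi(z)$. At least two alternatives remain, so Proposition~\ref{prop:opposite} gives opposite violations. Steps 1--3 then determine every representation up to the label swap.
\end{proof}

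\begin{example}
Take three of the menus in Example 2 of \citet{suleymanov2026}, with the alternatives renamed $1,2,3,4$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cccc}
\toprule
Menu & $1$ & $2$ & $3$ & $4$\\
\midrule
$X$ & $1/6$ & $5/24$ & $7/24$ & $1/3$\\
$S=\{1,2,3\}$ & $17/77$ & $47/154$ & $73/154$ & --\\
$T=\{2,3,4\}$ & -- & $43/154$ & $53/154$ & $29/77$\\
\bottomrule
\end{tabular}
\end{center}
With $x=2$ and $x'=3$, we find $d_S=288/2695$ and $d_T=-72/539$. Step 1 gives $f=(-7/8,\,0,\,1,\,21/16)$, whose averages over $X$, $S$, $T$ are $7/12$, $7/32$, $7/8$. Step 2 gives $Q(t)=(t-14/9)(t+7/3)$. Taking $a=14/9$ in Step 3 yields $\pi=(3/8,\,3/5,\,6/7,\,15/16)$, and so
\[
\alpha=3/4,\qquad u=(1,2,4,5)/12,\qquad v=(5,4,2,1)/12.
\]
\end{example}

\subsection{Identification without Genericity}

Data without opposite violations are so special that $f$ can be read off directly. This gives a stronger theorem.

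\begin{theorem}[Global Field Identification]\label{thm:global}
Let $|X|\geq4$. If $\rho^{AI}$ is consistent with LAM and violates IIA, then its representation is unique up to scale and the label swap.
\end{theorem}

\begin{proof}
By Section~\ref{subsec:field}, we may assume there are no opposite violations. Fix any representation, which must be proper. I claim that its posterior has one of two forms:
\begin{enumerate}
\item[(a)] $\pi$ is constant except at one alternative $z$;
\item[(b)] $\pi$ equals $\alpha$ except at exactly two alternatives $y$ and $z$.
\end{enumerate}
Take $y,z$ with $\pi(y)>\alpha>\pi(z)$. By Proposition~\ref{prop:opposite}, $\pi$ equals a constant $k$ on $X\setminus\{y,z\}$. If $k=\alpha$, we have (b). If $k>\alpha$, the same proposition applies with any $w\notin\{y,z\}$ in place of $y$. So $\pi$ is constant on $X\setminus\{w,z\}$, a set that contains $y$ and a fourth alternative. Thus $\pi(y)=k$, and we have (a). The case $k<\alpha$ is symmetric.

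By Proposition~\ref{prop:key}, $L_{X\setminus w}$ is non-constant exactly when $\pi(w)\neq\alpha$ and $\pi$ is non-constant on $X\setminus w$. The set of such $w$ is $X\setminus z$ in case (a) and $\{y,z\}$ in case (b). Since $|X\setminus z|\geq3$, the data reveal both the case and the exceptional alternatives.

Choose two non-exceptional alternatives $x,w$, and put $x'=z$. The function $f$ in \eqref{eq:f} is then known. It is $0$ at the non-exceptional alternatives and $1$ at $z$. In case (b) it is $-p(z)/p(y)$ at $y$, because $\bar\pi(X)=\alpha$. For $S=\{x,z\}$ and $T=\{x,w,z\}\neq X$,
\[
\bar f(S)=\frac{p(z)}{p(S)}\;>\;\bar f(T)=\frac{p(z)}{p(T)}\;>\;p(z)\;\geq\;\bar f(X).
\]
The derivation of \eqref{eq:Q} used only $\pi(x')\neq\pi(x)$, so that equation again shows that $d_S,d_T\neq0$ and reveals $Q$ at two distinct points. Step 3 completes the proof.
\end{proof}

\begin{remark}
Suppose $\alpha\in(0,1)$ is known. Under IIA, Proposition~\ref{prop:IIA} gives $u=v=p$. Otherwise Theorem~\ref{thm:global} applies, and the swap changes $\alpha$ unless $\alpha=1/2$. So $(u,v)$ is always identified, up to order if $\alpha=1/2$. This is the conjecture of \citet{tang2020} for strictly positive utilities.
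\end{remark}

\begin{remark}
Menus of at most four alternatives suffice in Theorem~\ref{thm:global}. By Proposition~\ref{prop:IIA}, IIA fails within some four-element subset of $X$. Applied to that subset, the theorem finds $x,x'$ with $u(x)/u(x')\neq v(x)/v(x')$. Now apply it to each four-element subset containing $x$ and $x'$, and match the labels by which of these two ratios is larger.
\end{remark}

\begin{example}
Theorem~\ref{thm:global} fails for $X=\{1,2,3\}$. Up to scale, consider
\[
u=(1,1,3),\ v=(5,5,3),\ \alpha=\tfrac{5}{18}
\qquad\text{and}\qquad
u=(3,3,5),\ v=(3,3,1),\ \alpha=\tfrac{11}{18}.
\]
Both produce uniform choice from $X$ and from $\{1,2\}$. Both choose $3$ with probability $23/48$ from $\{1,3\}$ and from $\{2,3\}$. These data violate IIA, and neither triple is the label swap of the other.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Written in terms of the posterior probability of compliance, the Luce Alignment Model makes every menu effect affine in one function. Field identification then amounts to reading that function off two menus and solving one quadratic, whose two roots correspond to the two agents. With four or more alternatives there are no exceptional parameters: any violation of IIA implies that the two utilities and the compliance level are determined up to the label swap.

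\end{document}
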